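\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\AC}{\mathcal{AC}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\loc}[1]{{\bf(loc-#1)}}
\DeclareMathOperator{\rt}{rt}

\begin{document}

\title[Sharp asymptotics for the acquaintance time]{Sharp asymptotics for the acquaintance time of (percolated) random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{random geometric graphs, acquaintance time, graph packing, swap networks}
\subjclass{05C80, 05C57, 05C70}

\begin{abstract}
M\"uller and Pra\l{}at proved that the acquaintance time of the random geometric graph $\G(n,r)$ has order $r^{-2}$, and asked whether there is a leading constant. We show that there is: with high probability $\AC(\G(n,r))=(\kappa+o(1))r^{-2}$ whenever $r\to0$ and $\pi nr^2-\ln n\to\infty$. The constant is the reciprocal of the largest rate at which moving agents can make new acquaintances in the plane. For the percolated graph $\G(n,r,p)$ we obtain the asymptotics $1/(\rho(p)pr^2)$, with $\rho$ continuous, for all $p$, from the connectivity threshold up to $nr^2=n^{1/\ln\ln n}$. If $p\to0$, then the bound obtained by counting edges is asymptotically exact. The upper bounds come from a deterministic theorem: in a graph with fast routing, a rate of acquaintance that can be achieved for a short time can be kept up until every pair has met.
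\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper concerns a process due to Benjamini, Shinkar and Tsur~\cite{bst}. Each vertex of a connected graph $G=(V,E)$ holds one \emph{agent}. A \emph{round} consists of choosing a matching of $G$ and exchanging the two agents on each of its edges. Two agents are \emph{acquainted} once they have occupied adjacent vertices. The \emph{acquaintance time} $\AC(G)$ is the least number of rounds in which all pairs can be made acquainted. Counting edges gives
\begin{equation}\label{eq:trivial}
\AC(G)\ge \binom{|V|}{2}\Big/|E|-1 .
\end{equation}

Angel and Shinkar~\cite{AS} proved that $\AC(G)=O(|V|^{3/2})$ for every connected graph. For the binomial random graph $\G(n,p)$, the bound $O(p^{-1}\ln n)$ was proved by Kinnersley, Mitsche and Pra\l{}at~\cite{KMP} and extended to the connectivity threshold by Dudek and Pra\l{}at~\cite{DP}. It has the right order when $n^{-1/2+\eps}\le p\le1-\eps$~\cite{KMP}. The same parameter is studied in quantum computing, as the number of swap layers needed to bring all pairs of qubits together. There the leading constant matters, and Weidenfeller et al.~\cite{W} gave a strategy with $n/2+O(\sqrt n)$ rounds for the square grid on $n$ vertices.

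\medskip

The \emph{random geometric graph} $\G(n,r)$ has as vertices $n$ independent uniform points of $[0,1]^2$, two of which are joined if they are within distance $r$. Keeping each edge independently with probability $p$ gives the \emph{percolated random geometric graph} $\G(n,r,p)$. We allow $r$ and $p$ to depend on $n$, and write w.h.p.\ for ``with probability tending to one''. By a theorem of Penrose~\cite{P97}, $\G(n,r)$ is w.h.p.\ connected if $\pi nr^2-\ln n\to\infty$.

M\"uller and Pra\l{}at~\cite{MP} showed that in this range $\AC(\G(n,r))=\Theta(r^{-2})$ w.h.p. For $p<1-\eps$ they showed that $\AC(\G(n,r,p))=O(r^{-2}p^{-1}\ln n)$ once $pnr^2$ exceeds a large multiple of $\ln n$, with a matching lower bound when $pnr^2\ge n^{1/2+\eps}$. They posed three problems: to find the leading constant for $\G(n,r)$, if it exists; to treat sparser percolated graphs; and to find sharp asymptotics in the percolated case. Our first result shows that the constant exists, and that it is the same all the way down to the connectivity threshold.

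\begin{theorem}\label{thm:gnr}
There is a constant $\kappa$ such that, if $r\to0$ and $\pi nr^2-\ln n\to\infty$, then
\[
\AC(\G(n,r))=(\kappa+o(1))\,r^{-2}\qquad\text{w.h.p.}
\]
It satisfies $1/\pi<0.32<\kappa\le 2\pi/(\pi^2+4)<0.454$.
\end{theorem}

We do not have a closed form for $\kappa$, but we identify it as the value of a local optimization problem. For integers $R,L\ge1$, let $\Lambda_R(L)$ be the graph on $\{1,\dots,L\}^2$ in which distinct points are joined if they are within distance $R$. A \emph{strategy of length $T$} is a sequence of $T$ configurations of the agents, each obtained from the previous one in a single round. Let $e(x,y)$ be the number of different edges occupied by the pair of agents $x,y$ during the strategy. For $p\in[0,1]$ put $w_p(e)=\sum_{0\le i<e}(1-p)^i$, so that $pw_p(e)=1-(1-p)^e$. The \emph{score} of the strategy is $\sum w_p(e(x,y))$, summed over ordered pairs of distinct agents. Let $f_{R,p}(L,T)$ be $L^{-2}$ times the largest score of a strategy of length $T$ on $\Lambda_R(L)$, and set
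\begin{equation}\label{eq:rho}
\rho_R(p)=\inf_T\sup_L\frac{f_{R,p}(L,T)}{T},\qquad \rho(p)=\lim_{R\to\infty}\frac{\rho_R(p)}{R^2}.
\end{equation}
We will show that the limit exists, that $\rho$ is continuous, and that $\rho(0)=\pi$. The constant in Theorem~\ref{thm:gnr} is $\kappa=1/\rho(1)$.

\medskip

Our second result answers the other two problems for sparse percolated graphs. Its first hypothesis is needed for the graph to be connected w.h.p.\ (see~\cite{P16}).

\begin{theorem}\label{thm:gnrp}
Suppose that $0<p\le1$, that $pnr^2=\Omega(\ln n)$ and that $nr^2\le n^{1/\ln\ln n}$. Then w.h.p.\ $G=\G(n,r,p)$ is either disconnected or satisfies
\[
\AC(G)=\frac{1+o(1)}{\rho(p)\,p\,r^2}.
\]
\end{theorem}

Since $|E(G)|=(1+o(1))\pi pr^2\binom n2$ w.h.p., the bound~\eqref{eq:trivial} is asymptotically exact when $p\to0$. In that case there is a strategy in which almost every pair of agents is adjacent exactly once, although the graph is random and its degrees are unbounded.

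\medskip

The upper bounds are deduced from a theorem about arbitrary graphs. If $n$ and $N\le n$ are powers of two, an \emph{$N$-block} of $\{0,\dots,n-1\}$ is a set $\{iN,\dots,(i+1)N-1\}$. To \emph{route} a permutation $\sigma$ of the vertices is to move the agent on $v$ to $\sigma(v)$, for every $v$. We write $\log^*D$ for the number of times that $\ln$ must be applied to $D$ to reach a value at most $1$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a $K$ such that the following holds for all $D\ge2$ and $1\le\lambda\le D$. Let $n$ be a power of two with $\ln n\ge K^{\log^*D}\ln D$, and let $G$ be a graph on $\{0,\dots,n-1\}$ of maximum degree at most $D$. Suppose that for every $N$-block $B$ with $N\ge D$:
\begin{enumerate}
\item[\loc1] every permutation of $B$ can be routed in $G[B]$ in at most $D\sqrt N$ rounds;
\item[\loc2] some strategy on $G[B]$ with at most $N^{2/3}$ rounds acquaints at least $\lambda N^{5/3}/2$ pairs.
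\end{enumerate}
Then $\AC(G)\le(1+\eps)n/\lambda$.
\end{theorem}

Condition \loc2 says that the agents can make $\lambda$ acquaintances per round, on average, while almost all pairs are still strangers. The conclusion is that this rate can be kept up to the end. The blocks need not be isomorphic, which is essential for Theorem~\ref{thm:gnrp}. As a by-product we improve the constant $1/2$ for the grid.

\begin{corollary}\label{cor:grid}
The square grid on $n$ vertices has acquaintance time $(1+o(1))n/\rho_1(1)$, and this is at most $(1/3+o(1))n$.
\end{corollary}

The proof of Theorem~\ref{thm:main} groups the agents into large classes. It runs the short strategies in such a way that any two classes either meet completely or can be treated as not having met. What is left is a random-like family of smaller instances of the same problem, which we handle recursively. The tools are the classical constructions of design theory from affine planes and orthogonal arrays, and a packing theorem of Kim, K\"uhn, Osthus and Tyomkyn~\cite{KKOT}. From~\cite{KMP,MP} we take the ideas of moving the agents of a cell as one team, of exposing the edges in several rounds, and of taking a union bound over strategies.

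\section{Preliminaries}

The \emph{routing number} $\rt(G)$ is the least number of rounds that suffices to route every permutation. We will use the following two known results.

\begin{theorem}\label{thm:known}
{\rm(i) (\cite{AS})} Every connected graph $G$ satisfies $\AC(G)\le20\,\Delta(G)\,|V(G)|$.

{\rm(ii) (\cite{ACG})} The $a\times b$ grid has routing number $O(a+b)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{KKOT}}]\label{thm:kkot}
For all $\Delta\in\mathbb N$ and $0<\theta,\alpha\le1$ there are $\delta>0$ and $j_0$ such that the following holds for $j\ge j_0$. Let $\Gamma$ be a graph on $j$ vertices in which all degrees are $(1\pm\delta)\theta j$ and all codegrees are $(1\pm\delta)\theta^2j$. Then any $j$-vertex graphs of maximum degree at most $\Delta$, with at most $(1-\alpha)\theta\binom j2$ edges in total, have edge-disjoint copies in $\Gamma$.
\end{theorem}

We use the Chernoff, Hoeffding and bounded differences inequalities in their standard forms (see~\cite{JLR}). We also need that, for an absolute constant $\gamma>0$, each of the following fails with probability $O(me^{-\gamma mp})$: the binomial random graph $\G(m,p)$ is connected (a union bound over cuts), and the binomial random bipartite graph with parts of size $m$ has a perfect matching~\cite[Lemma 6.1]{MP}.

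The next lemma reduces routing to exchanges between neighbouring cells.

\begin{lemma}\label{lem:route}
Let $m,k,D\ge1$ be integers. Let $V(G)$ be partitioned into cells, indexed by a rectangular grid, each with between $m$ and $km$ vertices. Call an involution \emph{local} if it exchanges only vertices in the same cell or in cells adjacent in the grid. Suppose that every local involution can be routed in $D$ rounds. Then a permutation, each of whose cycles lies within some $L\times L$ array of cells, can be routed in $O(kDL)$ rounds.
\end{lemma}

\begin{proof}
Every permutation is a product of two involutions that preserve its cycles, so we may assume that ours is an involution. The exchanges inside cells are local. The others form a multigraph on the cells, of maximum degree at most $km$, which we split into $2km$ matchings.

Choose $m$ disjoint \emph{layers}, each with one vertex from every cell, and treat $m$ of the matchings at a time. Two local involutions bring the agents involved in the $i$th matching to the $i$th layer, for every $i$. Each layer now simulates the grid, at a cost of $D$ rounds per step for all layers together. Every exchange lies inside a tile of one of four shifted tilings by $2L\times2L$ squares. So $O(L)$ steps suffice, by Theorem~\ref{thm:known}(ii). Finally we undo the two local involutions.
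\end{proof}

For example, let $z$ and $L$ be powers of two with $R\le z\le L$. Divide $\Lambda_R(L)$ into square cells whose side is the largest power of two not exceeding $\max(1,R/4)$. Local involutions take one round, so
\begin{equation}\label{eq:latticeroute}
\text{a permutation of $\Lambda_R(L)$ preserving all $z\times z$ tiles can be routed in $O(z/R)$ rounds.}
\end{equation}

Our last preparation allows us to leave a few vertices unused.

\begin{lemma}\label{lem:top}
For every $0<\eps\le1/10$ there is a $Q_0$ such that the following holds. Let $G$ be a connected graph on $n$ vertices, and let $W_1,\dots,W_Q$ be disjoint sets of $n'$ vertices each, where $Q,n'\ge Q_0$ and $Qn'\ge(1-\eps)n$. Suppose that one strategy with $t$ rounds acquaints, for every $i$, all pairs of agents that start on $W_i$. Then $\AC(G)\le(1+O(\eps))\,Q\,(t+\rt(G))$.
\end{lemma}

\begin{proof}
Take an even integer $M\in[1/\eps,2/\eps]$ and a prime $P\in[(1+3\eps)Q,(1+4\eps)Q]$. As $MP\lfloor n'/M\rfloor\ge(1+3\eps)(1-\eps)^2n\ge n$, we can split the agents into classes of size at most $n'/M$, indexed by $\{0,\dots,M-1\}\times\Z_P$. In one \emph{stage} of $t+\rt(G)$ rounds, we can acquaint the agents within each of $Q$ disjoint families of at most $M$ classes.

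Classes with different first coordinates lie on a common \emph{line} $\{(i,c+iu):0\le i<M\}$. List the $P^2$ lines in the lexicographic order of $(u,c)\in\{0,\dots,P-1\}^2$. Lines with the same $u$ are disjoint. If $(u,c)$ and $(u+1,c')$ are fewer than $Q$ places apart, then $M\le P-Q<c-c'<P$, and again the lines are disjoint. Hence any $Q$ consecutive lines are disjoint, and $\lceil P^2/Q\rceil=(1+O(\eps))Q$ stages deal with all of them.

For each first coordinate, split its $P$ classes into $k=\lceil2P/M\rceil$ bundles of at most $M/2$ classes, and cover the pairs of bundles by $k$ matchings. Taking one matching for each first coordinate gives at most $Mk/2\le2Q$ disjoint pairs of bundles. So $2k=O(\eps Q)$ further stages finish the job.
\end{proof}

\section{The local rate of acquaintance}

In this section we establish the properties of the quantities in~\eqref{eq:rho}. We omit the subscripts of $f$ when they are clear, and put $f(T)=\sup_Lf(L,T)$.

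The graph $\Lambda_R(L)$ has maximum degree at most $8R^2$, so $f(T)\le8R^2T$. Tiling a large square by small ones shows that $f(L,T)\to f(T)$ as $L\to\infty$. Since $w_p$ is non-decreasing and subadditive, so is $f(L,\cdot)$, and hence $f(T)/T\to\rho_R(p)$. Finally, for $e\le T$ we have $|w_p(e)-w_{p'}(e)|\le|p-p'|\,Te$, so that
\begin{equation}\label{eq:lip}
f_{R,p}(L,T)/(R^2T)\text{ is $8T$-Lipschitz in $p$.}
\end{equation}
In particular, the convergence $f(L,T)\to f(T)$ is uniform in $p$.

We first show that the rate is determined by a bounded number of rounds, and that it can be sustained for much longer than it takes to cross the square.

\begin{lemma}\label{lem:rate}
{\rm(i)} There is an absolute constant $C$ such that $f(T)/T\le\rho_R(p)+CR^2T^{-1/3}$ for all $R$, $p$ and $T\ge2$.

{\rm(ii)} For all $R$ and $\eps>0$ there is an $L_0$ such that $f(L,t)\ge(\rho_R(p)-\eps)t$ for all $p$, all powers of two $L\ge L_0$ and all $t\le L^{7/5}$.
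\end{lemma}

\begin{proof}
Let $T\ge2$, let $L\ge2RT^{2/3}$ be a power of two, and let $z$ be the power of two in $[RT^{2/3},2RT^{2/3})$. Run an optimal strategy of length $T$, permute each $z\times z$ tile independently and uniformly at random, and run the same strategy again. By~\eqref{eq:latticeroute} the total length is at most $T'=2T+\lceil C_1T^{2/3}\rceil$, for an absolute constant $C_1$.

Suppose that a pair of agents occupies $e_1$ edges in the first run and $e_2$ in the second. It contributes at least $w_p(e_1)+w_p(e_2)-e_1e_2$ to the score: this is clear if $e_1e_2=0$, and otherwise $w_p(e_2)\le e_1e_2$. Given the position of the first agent after the permutation, the second is uniform on a set of at least $z^2-1$ vertices. Therefore $\mathbb E e_2\le8R^2T/(z^2-1)$. Since the sum of $e_1$ over all pairs is at most $8R^2TL^2$, we get
\[
f(L,T')\ge2f(L,T)-\frac{(8R^2T)^2}{z^2-1}\ge2f(L,T)-128R^2T^{2/3}.
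\]
It follows that $f(L,T')/T'\ge f(L,T)/T-O(R^2T^{-1/3})$. Put $T_0=T$ and $T_{i+1}=T_i'$. As $T_i\ge2^iT$, the losses form a geometric series, and
\begin{equation}\label{eq:iterate}
f(L,T_i)/T_i\ge f(L,T)/T-CR^2T^{-1/3}\qquad\text{provided that }L\ge2RT_{i-1}^{2/3}.
\end{equation}
Letting $L\to\infty$ and then $i\to\infty$ proves (i).

For (ii), fix $T$ with $CR^2T^{-1/3}\le\eps/3$. For large $L$ we have $f(L,T)/T\ge\rho_R(p)-\eps/3$. Let $i$ be minimal with $T_i\ge L^{29/20}$. Then~\eqref{eq:iterate} applies, and by subadditivity
\[
\lceil T_i/t\rceil f(L,t)\ge f(L,T_i)\ge(\rho_R(p)-2\eps/3)T_i .
\]
Since $T_i/t\ge L^{1/20}$, the result follows.
\end{proof}

\begin{lemma}\label{lem:limit}
The functions $\rho_R/R^2$ converge uniformly on $[0,1]$. Their limit $\rho$ is continuous and non-increasing, and $\rho_R\le(R+2)^2\rho$ for every $R$.
\end{lemma}

\begin{proof}
Suppose that $R'\ge b(R+2)$. Replace each vertex of $\Lambda_R(L)$ by a $b\times b$ tile of $\Lambda_{R'}(bL)$. Each tile is a clique, and the tiles of adjacent vertices are completely joined. Replacing each agent by a team of $b^2$ agents multiplies the score by at least $b^4$, so $\rho_{R'}\ge b^2\rho_R$. Hence $\liminf_{R'}\rho_{R'}/R'^2\ge\rho_R/(R+2)^2$ for every $R$. This gives both pointwise convergence and the inequality.

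By~\eqref{eq:lip} and Lemma~\ref{lem:rate}(i), the functions $\rho_R/R^2$ are equicontinuous. So the convergence is uniform and $\rho$ is continuous. It is non-increasing because $w_p(e)$ is non-increasing in $p$.
\end{proof}

The next lemma gives the numerical bounds in Theorem~\ref{thm:gnr} and Corollary~\ref{cor:grid}.

\begin{lemma}\label{lem:bounds}
We have $\pi/2+2/\pi\le\rho(p)\le\pi-p/50$ for all $p$. Moreover, $\rho(0)=\pi$ and $\rho_1(1)\ge3$.
\end{lemma}

\begin{proof}
Suppose that two agents are adjacent in $k$ configurations, and that there are $c$ rounds both before and after which they are adjacent. Then they contribute at most $w_p(k)\le k-pc$ to the score. For large $R$ and $L\to\infty$, the sum of $k$ over all ordered pairs is at most $(\pi+o(1))R^2TL^2$. Tiles of side $z=\lfloor R/\sqrt2\rfloor$ are cliques, and in one round the agents of a tile spread over at most $25$ tiles. By the Cauchy--Schwarz inequality, at least $z^4/25-z^2$ ordered pairs from each full tile stay adjacent. So the sum of $c$ is at least $(1/50-o(1))R^2(T-1)L^2$, and the upper bound follows.

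For the lower bounds we describe strategies on all of $\Z^2$. They can be restricted to a square by omitting the exchanges that cross its boundary, and for fixed $T$ this affects only $O(L)$ agents.

Fix an even $b$, let $R$ be large and put $R'=b(R+2)$. As in the previous proof, label the vertices of the lattice by pairs $(x,i)$, with $x\in\Z^2$ and $i\in\Z_{b^2}$, so that distinct vertices $(x,i)$ and $(x',i')$ are within distance $R'$ whenever $\|x-x'\|\le R$. Let $v_i$ be the vector of length $R$ and argument $2\pi i/b^2$, with its coordinates rounded towards zero. For $i^*=i+b^2/2$ we have $v_{i^*}=-v_i$. In odd rounds exchange $(x,i)$ with $(x+v_i,i^*)$, and in even rounds exchange $(x,i)$ with $(x-v_i,i^*)$. An agent that starts at $(x,i)$ then has first coordinate $x+tv_i$ after $t$ rounds.

Let $B$ be the set of lattice points of norm at most $R$. By convexity, the times at which the first coordinates of two given agents differ by an element of $B$ form an interval. Hence
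\[
\rho_{R'}(1)\ge b^{-2}\sum_{i,i'}\big|(B+v_i-v_{i'})\setminus B\big| .
\]
If two unit disks are centred at unit vectors that make an angle $\phi\in[0,\pi]$, then the part of one outside the other has area $\phi+\sin\phi$. Letting $R\to\infty$ and then $b\to\infty$, we obtain
\[
\rho(p)\ge\rho(1)\ge\frac1\pi\int_0^\pi(\phi+\sin\phi)\,d\phi=\frac\pi2+\frac2\pi .
\]
In this strategy no agent returns to a vertex, so a pair can occupy the same edge twice only if its velocities are opposite. Therefore $\rho_{R'}(0)\ge(b^2-1)|B|-1$, which gives $\rho(0)\ge\pi$.

Finally, for $R=1$ we use the pattern of~\cite{W}: at time $t$, exchange $(x,y)$ with $(x+1,y)$ whenever $x+y+t$ is even. Each agent moves along its row with constant velocity, and all its neighbours move the other way. It meets three new agents in every round, one from its own row and one from each adjacent row.
\end{proof}

\section{The proof of the lower bounds in Theorems~\ref{thm:gnr} and~\ref{thm:gnrp}}

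From now on we write $s=nr^2$. In both theorems we have $r\to0$ and $ps=\Omega(\ln n)$, and either $p=1$ or $s=n^{o(1)}$. Let $G_0=\G(n,r)$ be the graph before percolation. Fix a small $\eps>0$ and put $T=\lceil\eps^{-3}\rceil$. Constants in expressions of the form $O(\eps)$ are absolute; other implied constants may depend on $\eps$.

Dissect the unit square into cells of side $\ell=1/\lceil1/(\eps r)\rceil$, and put $b=\lceil\sqrt{(1+\eps)n\ell^2}\,\rceil$. Call a cell \emph{crowded} if it contains more than $b^2$ points. This has probability $e^{-\Omega(s)}=o(1)$. By the Chernoff and Markov inequalities, w.h.p.\ every cell has $O(s)$ points and only $o(r^{-2})$ cells are crowded. We condition on a point set with these properties.

\begin{claim}\label{clm:score}
Every strategy of length $T$ on $G_0$ has score at most $(1+O(\eps))\rho(p)Tns$.
\end{claim}

\begin{proof}
Map the points of each cell that is not crowded injectively to the corresponding $b\times b$ tile of $\Z^2$. This embeds the graph that they induce into $\Lambda_R(L)$, where $L=b/\ell$ and $R=\lceil b(r/\ell+3)\rceil$. Note that $L^2=(1+O(\eps))n$ and $R^2=(1+O(\eps))s$.

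Omit all exchanges that involve a crowded cell. We obtain a strategy on $\Lambda_R(L)$, and every agent that is ever at distance more than $Tr$ from all crowded cells keeps its trajectory. Only $o(ns)$ edges of $G_0$ have an endpoint within distance $Tr$ of a crowded cell, and each contributes at most $2T$ to the score. So the score is at most $L^2f_{R,p}(T)+o(ns)$. By Lemmas~\ref{lem:rate}(i) and~\ref{lem:limit}, we have $f_{R,p}(T)\le T\big((R+2)^2\rho(p)+C\eps R^2\big)$. As $\rho(p)>2$, the claim follows.
\end{proof}

Fix a strategy of length $T$ on $G_0$, and let $Z$ be the number of unordered pairs of agents that at some time occupy an edge of the percolated graph. Then $\mathbb EZ$ is $p/2$ times the score. We show that w.h.p., for all such strategies at once,
\begin{equation}\label{eq:window}
Z\le(1+O(\eps))\,\rho(p)\,Tnps/2 .
\end{equation}
For $p=1$ this is Claim~\ref{clm:score}, so suppose that $s=n^{o(1)}$. Each pair occupies at most $T$ edges, and each edge is occupied by at most $T$ pairs. We can therefore split $Z$ into $T^2$ sums of independent indicators. Each sum has mean $O(nps)$, and it exceeds its mean by $\eps nps/T^2$ with probability $e^{-\Omega(nps)}$. Up to the names of the agents there are $O(s)^{nT}=e^{o(nps)}$ strategies, because $\ln s=o(\ln n)$. The union bound proves~\eqref{eq:window}.

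Now cut a strategy that acquaints all $\binom n2$ pairs into pieces of length at most $T$. By~\eqref{eq:window} it has at least $(1-O(\eps))/(\rho(p)pr^2)-T$ rounds. Since $\eps$ is arbitrary and $r\to0$, both lower bounds follow.

\section{The proof of Theorem~\ref{thm:main}}

We begin with a schedule that brings every pair of agents into a common block and wastes almost no time.

\begin{lemma}\label{lem:planes}
Let $g,N,N'$ be powers of two, with $N$ sufficiently large, $g\le N^{2/3}$ and $N'\ge N^2$. Let $W$ be a set of $N'$ vertices of a graph, identified with $\{0,\dots,N'-1\}$. Suppose that, for $N\le S\le N'$, every permutation of $W$ preserving all $S$-blocks can be routed in $D\sqrt S$ rounds. Then there is a sequence of at most $(1+O(N^{-1/10}))N'/N$ configurations of the agents on $W$, depending only on $g,N,N'$, such that:
\begin{enumerate}
\item agents that start in the same $g$-block always share a $g$-block;
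\item every two agents share an $N$-block in at least one configuration;
\item passing through the whole sequence takes $O(DN^{-1/3}N')$ rounds.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose powers of two $N=N_0<N_1<\dots<N_k=N'$ whose ratios $M_i=N_{i+1}/N_i$ lie in $[N_i^{1/10},N_i^{1/3}]$. To do so, let $M_i$ be the least power of two that is at least $N_i^{1/10}$, for as long as $N'/N_i>N_i^{1/3}$. Each such step leaves $N'/N_{i+1}\ge N_{i+1}^{1/10}$, so the last ratio is also in the required range.

An $N_{i+1}$-block consists of $M_i^2$ blocks of size $N_i/M_i\ge g$. Identify these with the points of the affine plane of order $M_i$. For each of the $M_i+1$ parallel classes of lines, move the agents of each line into one $N_i$-block, keeping the small blocks intact, and then proceed recursively in all $N_i$-blocks at once. Since any two points lie on a line, this gives (1) and (2).

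The number of rearrangements at level $i$ is $\prod_{l\ge i}(M_l+1)\le(1+O(N^{-1/10}))N'/N_i$. For $i=0$ this is the number of configurations. Each rearrangement at level $i$ costs at most $D\sqrt{N_{i+1}}\le DN_i^{2/3}$ rounds, and summing over $i$ gives (3).
\end{proof}

Let $G$, $D$ and $\lambda$ be as in Theorem~\ref{thm:main}. For a power of two $N$ with $D\le N\le n$, let $a(N)$ be the least $a\ge1$ such that $\AC(G[B])\le aN/\lambda$ for every $N$-block $B$. These graphs are connected by \loc1, so Theorem~\ref{thm:known}(i) gives $a(N)\le20D^2$. The following lemma is the main step. Its first part quickly brings $a$ down to a constant, and its second part brings that constant close to one.

\begin{lemma}\label{lem:step}
Let $M\ge2$ and $N\ge D^{200}$ be powers of two, and suppose that $N'=(N/M)^{13}\le n$.

{\rm(i)} If $M=2$ and $N$ exceeds an absolute constant, then $a(N')\le2\ln a(N)+3$.

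{\rm(ii)} If $M\ge4$, $\tau>0$ and $N$ exceeds a constant depending only on $M$ and $\tau$, then
\[
a(N')\le\tau+(e^{-\tau}+4/M)\,a(N).
\]
\end{lemma}

\begin{proof}
Write $a=a(N)$, and in case (i) put $\tau=1+\ln a$. Let $q=N/M$ and $h=q^{12}$, and let $j$ be the power of two in $[\sqrt q,2\sqrt q)$. We may assume that $q\ge D^{100}$. Asymptotic notation refers to $q\to\infty$, and is uniform in $G$, $D$ and $\lambda$.

Fix an $N'$-block. It is a union of $q$ blocks of size $h$, which we denote by $B_c$, for $c\in\F_q$. For each $c$ fix a strategy as in \loc2. Let $H_c$ be the graph on $B_c$ that joins two vertices if this strategy acquaints the agents starting on them. Then $H_c$ has edge density at least $\lambda q^{-4}$ and maximum degree at most $2Dq^8$.

The agents that start on one $q$-block form a \emph{class}. There are $h$ classes, and we index the members of each by $\F_q$. Give every class $Z$ an independent, uniformly random \emph{slope} $u_Z\in\F_q$.

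\smallskip
\emph{The first phase.} A \emph{pass} is the following procedure. Choose independent, uniformly random bijections $\sigma_c$ from the set of classes to $B_c$, for $c\in\F_q$. For each $(x,y)\in\F_q^2$ in turn, place member $c+x+u_Zy$ of class $Z$ on the vertex $\sigma_c(Z)$, for all $c$ and $Z$, and run the $q$ fixed strategies in parallel. Every agent is assigned exactly one vertex, and by \loc1 a pass takes at most $q^2(q^8+Dq^{13/2})$ rounds.

If $u_Z\ne u_{Z'}$, then the map $(x,y)\mapsto(c+x+u_Zy,\,c+x+u_{Z'}y)$ is a bijection of $\F_q^2$. So if in addition $\sigma_c(Z)\sigma_c(Z')$ is an edge of $H_c$, then every member of $Z$ meets every member of $Z'$. We call the graph $\sigma_c^{-1}(H_c)$ on the set of classes a \emph{copy}.

Perform $k=\lceil(1+j^{-1/4})\tau q^3/\lambda\rceil$ independent passes, and then return the agents to their starting vertices. This takes $(1+o(1))\tau N'/\lambda$ rounds and produces $kq$ independent copies.

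Now apply Lemma~\ref{lem:planes} with $q,jq,N'$ in the roles of $g,N,N'$. In each of its configurations, every $jq$-block holds a set of $j$ classes. Let $\mathcal J$ be the family of all sets that arise in this way. It does not depend on the random choices, and $|\mathcal J|\le h^2$.

\begin{claim}\label{clm:left}
The random choices can be made so that the following holds for every $J\in\mathcal J$. The pairs of classes of $J$ that have not met completely are contained in the union of a graph of maximum degree at most $j^{2/3}$ and a graph $\Gamma_J$ on $J$ with all degrees $e^{-\tau}j\pm j^{2/3}$ and all codegrees $e^{-2\tau}j\pm j^{2/3}$.
\end{claim}

\begin{proof}
Fix $J$. Two given distinct pairs of classes are both edges of a given copy with probability at most $(2Dq^8/(h-3))^2$. By the Bonferroni inequality, the copy has an edge inside $J$ with probability at least
\[
\binom j2\lambda q^{-4}-O(j^4D^2q^{-8})=\binom j2\lambda q^{-4}\big(1-O(D^2q^{-3})\big).
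\]
The number $X$ of copies with such an edge is thus a sum of independent indicators, with mean at least $(1+\frac23j^{-1/4})\tau\binom j2$. From each of these copies select one edge inside $J$, uniformly at random. Given which copies are counted by $X$, the selected edges are independent, and by symmetry each is uniform among the pairs from $J$. Extend them to an infinite sequence of independent uniform pairs.

Let $Y$ be an independent Poisson variable with mean $\tau\binom j2$, and let $\Gamma_J$ consist of the pairs that are not among the first $Y$ terms of the sequence. Then $\Gamma_J$ is distributed as $\G(j,e^{-\tau})$. By the Chernoff bound, $Y\le X$ except with probability $\exp(-\Omega(\tau j^{3/2}))$. When $Y\le X$, every pair from $J$ that belongs to no copy is an edge of $\Gamma_J$.

By Hoeffding's inequality, except with probability $\exp(-\Omega(j^{1/3}))$, the degrees and codegrees of $\Gamma_J$ are as stated, and each class of $J$ shares its slope with at most $j^{2/3}$ others in $J$. Since $|\mathcal J|$ is polynomial in $j$, a union bound completes the proof.
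\end{proof}

\emph{The second phase.} Suppose that for every $J\in\mathcal J$ we have $\nu\ge1$ partitions of $J$ into sets of $M$ classes, such that every pair in the two graphs of Claim~\ref{clm:left} lies together in some part. We go through the configurations of Lemma~\ref{lem:planes}. In each configuration we work in all $jq$-blocks in parallel. For each of the $\nu$ partitions, we route each part to an $N$-block and acquaint all agents there. After the last partition we restore the configuration. At the end of this phase all pairs of agents have met.

Each routing inside a $jq$-block takes at most $D\sqrt{jq}=o(N/\lambda)$ rounds, and passing between the configurations takes $O(D(jq)^{-1/3}N')=o(N'/\lambda)$ rounds in all. There are at most $(1+o(1))N'/(jq)$ configurations. So the two phases together take at most
\begin{equation}\label{eq:total}
(1+o(1))\Big(\tau+\frac{\nu M}{j}\,a+o(1)\Big)\frac{N'}{\lambda}
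\end{equation}
rounds. It remains to bound $\nu$. Note that every matching on $J$ extends to a partition into sets of size $M$.

In case (i), Vizing's theorem gives $\nu\le e^{-\tau}j+3j^{2/3}$. Since $a\le20D^2=o(j^{1/3})$, we get $\nu Ma/j\le2/e+o(1)$. Hence~\eqref{eq:total} is at most $(2\ln a+3)N'/\lambda$.

In case (ii), apply Theorem~\ref{thm:kkot} with $\Delta=M-1$, $\theta=e^{-\tau}$ and $\alpha=M^{-2}$. It gives $\lfloor(1-\alpha)e^{-\tau}(j-1)/(M-1)\rfloor$ edge-disjoint $K_M$-factors in $\Gamma_J$. These are regular, so the pairs that remain to be covered form a graph of maximum degree at most $\alpha j+o(j)$. We cover it by matchings, using Vizing's theorem. Thus
\[
\frac{\nu M}j\le\frac{Me^{-\tau}}{M-1}+\frac1M+o(1)\le e^{-\tau}+\frac3M .
\]
Since $a\ge1$, the remaining error terms in~\eqref{eq:total} are absorbed by a further $a/M$. In both cases the bound obtained is at least $N'/\lambda$, so it bounds $a(N')$ as claimed.
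\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\tau$ small and then a power of two $M$ large, so that $\xi=e^{-\tau}+4/M<1$ and $\tau/(1-\xi)\le1+\eps/3$. Start with the least power of two $N\ge D^{K_0}$, where $K_0\ge200$ is large in terms of $\eps$.

We have $a(N)\le20D^2$, so after $O(\log^*D)$ applications of Lemma~\ref{lem:step}(i) we reach a scale with $a\le10$. Then a number of applications of part (ii) that depends only on $\eps$ leads to a scale $N$ with $a(N)\le1+\eps/2$. Each application replaces $N$ by a number between $N$ and $N^{13}$. So if $K$ is large enough, all these scales are at most $\sqrt n$.

Finally, apply Lemma~\ref{lem:planes} with $g=1$ and $N'=n$. In each configuration we acquaint the agents within every $N$-block and route them back. Hence
\[
\AC(G)\le(1+O(N^{-1/10}))\frac nN\Big(\frac{a(N)N}\lambda+D\sqrt N\Big)+O(DN^{-1/3}n)\le(1+\eps)\frac n\lambda ,
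\]
because $\lambda\le D\le N^{1/K_0}$ and $N\ge2^{K_0}$.
\end{proof}

\section{The proof of the upper bounds in Theorems~\ref{thm:gnr} and~\ref{thm:gnrp}}

We distinguish two cases. The \emph{dense} case is $p=1$ and $s/\ln n\to\infty$. The \emph{sparse} case is the setting of Theorem~\ref{thm:gnrp}. Together they also prove Theorem~\ref{thm:gnr}: split the values of $n$ according to whether $s>n^{1/\ln\ln n}$, and recall that the graph is w.h.p.\ connected.

Fix a small $\eps>0$. By Lemma~\ref{lem:limit}, we can choose $R_0\ge3+1/\eps$ such that $\rho_R(p)\ge(1-\eps)\rho(p)R^2\ge1$ for all $p$ and all $R\ge R_0-3$. Choose a power of two $\mu$ for which $\ell=\sqrt{(1+\eps)\mu/n}$ satisfies $R_0\le r/\ell<2R_0$, and put $R=\lfloor r/\ell\rfloor-2$. Then $R$ takes finitely many values, $\mu=\Theta(s)$, and
\begin{equation}\label{eq:mu}
\mu\,\rho_R(p)\ge(1-O(\eps))\,\rho(p)\,s .
\end{equation}

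A \emph{cell} is now a square of the grid of side $\ell$, and we identify cells with points of $\Z^2$. A cell contains $(1+\eps)\mu$ points on average. Two points are within distance $r$ if they lie in the same cell or in cells adjacent in $\Lambda_R$. If a cell has at least $\mu$ points, we call the $\mu$ leftmost ones its \emph{seats}.

Let $\eta\le\eps$ be a small constant, and choose $k$ with $\eta/2<2^k\ell\le\eta$. Then $k\to\infty$. Place $\lfloor1/(2^k\ell)\rfloor^2$ disjoint \emph{regions} in the unit square, each consisting of $2^k\times2^k$ cells. We take $\eta$ so small that the number of regions exceeds the constant $Q_0$ of Lemma~\ref{lem:top} for the parameter $4\eps$. Note that $\mu$ times the number of cells in all regions is at least $(1-3\eps)n$.

We always order a square array whose side is a power of two by repeated halving, alternately horizontal and vertical. Every block is then a square or a union of two equal squares.

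\subsection{The upper bound in the dense case}

The graph $\Lambda_R(2^k)$ satisfies the hypotheses of Theorem~\ref{thm:main} with $\lambda=\rho_R(1)-\eps$ and a sufficiently large constant $D$. Indeed, \loc1 holds by Theorem~\ref{thm:known}(ii), and \loc2 holds by Lemma~\ref{lem:rate}(ii) with $t=\lceil N^{2/3}\rceil$. Hence
\begin{equation}\label{eq:lattice}
\AC(\Lambda_R(2^k))\le(1+O(\eps))\,4^k/\rho_R(1).
\end{equation}

By the Chernoff bound, w.h.p.\ every cell has at least $\mu$ points. Treat the agents on the seats of each cell as one team. By~\eqref{eq:lattice}, the agents on the $n'=\mu4^k$ seats of each region can be acquainted in $(1+O(\eps))n'/(\mu\rho_R(1))$ rounds, in all regions in parallel.

Next, dissect the unit square into equal squares of side between $r/6$ and $r/3$. W.h.p.\ their numbers of points differ by a factor of at most two. Two adjacent squares together form a clique, so Lemma~\ref{lem:route} gives $\rt(\G(n,r))=O(1/r)=o(r^{-2})$. The number of regions is bounded, and Lemma~\ref{lem:top} with~\eqref{eq:mu} yields
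\[
\AC(\G(n,r))\le(1+O(\eps))\frac n{\mu\rho_R(1)}\le\frac{1+O(\eps)}{\rho(1)r^2},
\]
as required.

\begin{proof}[Proof of Corollary~\ref{cor:grid}]
The proof of~\eqref{eq:lattice} is valid for $R=1$. Place in the grid disjoint squares whose side is a power of two between $\eta\sqrt n/2$ and $\eta\sqrt n$. The routing number is $O(\sqrt n)$, so Lemma~\ref{lem:top} gives the upper bound $(1+O(\eps))n/\rho_1(1)$. Conversely, a strategy of length $T$ that acquaints all pairs has $f_{1,1}(T)\ge n-1$, and $f_{1,1}(T)/T\to\rho_1(1)$. Finally, $\rho_1(1)\ge3$ by Lemma~\ref{lem:bounds}.
\end{proof}

\subsection{Routing in the sparse case}

Let $G=\G(n,r,p)$ be as in Theorem~\ref{thm:gnrp}. In the rest of this section we replace the $n$ points by a Poisson process of intensity $n$, and show that the events we need fail with probability $O(1/n)$. The process has exactly $n$ points with probability $\Omega(n^{-1/2})$, so these events hold w.h.p.\ in the original model.

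Near the connectivity threshold some parts of $G$ are poorly connected. The next lemma shows that they slow routing down by at most a power of $s$, which we can afford.

\begin{lemma}\label{lem:sparse}
With probability $1-O(1/n)$, either $G$ is disconnected or the following holds for all $L\ge1$. Every permutation of $V(G)$ whose cycles have Euclidean diameter at most $Lr$ can be routed in $O(s^3L)$ rounds.
\end{lemma}

\begin{proof}
Dissect the unit square into equal \emph{boxes} of side between $Ar$ and $2Ar$. As $s=\Omega(\ln n)$, we can choose the constant $A\ge1$ so that, with probability $1-O(1/n)$, every box is non-empty and has $O(s)$ points.

Call a box \emph{sound} if the points in it and in the boxes touching it induce a connected subgraph of $G$. Subdivide these boxes into $O(1)$ equal squares of side between $r/6$ and $r/3$. Except with probability $e^{-\Omega(s)}$, each square has $\Theta(s)$ points. Two adjacent squares induce a binomial random graph, which is then connected except with probability $O(se^{-\Omega(ps)})$. Since $s=n^{o(1)}$, a box is unsound with probability at most $n^{-c}$, for some constant $c>0$.

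Among any $C$ boxes there are at least $C/9$ whose $3\times3$ neighbourhoods are disjoint, and these are sound independently. So for a large constant $C$, with probability $1-O(1/n)$, every $(2C+3)\times(2C+3)$ array of boxes contains fewer than $C$ unsound ones. Assume that these events hold and that $G$ is connected.

Let $u$ lie in a box $z$, and let $v$ lie in $z$ or in a box adjacent to it. For some $i\in\{2,\dots,C+1\}$, the ring of boxes at $\ell_\infty$-distance $i$ from $z$ contains only sound boxes. This ring, possibly truncated by the boundary of the unit square, is a connected set of non-empty boxes. Its points are therefore joined to each other by paths within distance $i+1$ of $z$. No edge can jump over the ring, so $u$ and $v$ are joined to the ring by paths in its interior. Thus there is a path from $u$ to $v$ within distance $C+2$ of $z$, and it has $O(s)$ vertices.

Along this path we can exchange the agents on $u$ and $v$ in $O(s)$ rounds, and restore all other agents. In a local involution, each such path meets $O(s)$ others. By greedy colouring, local involutions can be routed in $O(s^2)$ rounds. Now apply Lemma~\ref{lem:route} to the boxes, with $m=1$ and $k=O(s)$.
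\end{proof}

\subsection{The upper bound in the sparse case}

Put $D=\mu^{31}$ and $\lambda=(1-3\eps)p\mu\rho_R(p)$, so that $1\le\lambda\le D$ for large $n$. Let $K\ge100$ be given by Theorem~\ref{thm:main} for our $\eps$. Let $N=\mu4^d$, where $d$ is the least integer with $\ln N\ge K^{\log^*D}\ln D$. Since $\ln D=O(\ln n/\ln\ln n)$ and $K^{\log^*D}=o(\ln\ln n)$, we have
\[
D^{100}\le N=n^{o(1)} .
\]
Divide the regions into \emph{stations}, which are arrays of $2^d\times2^d$ cells.

We expose the edges in two rounds. Given the points, let $G_1$ and $G_2$ be independent percolations of the geometric graph, with parameters $\eps p$ and $(1-\eps)p$. We may assume that $G\supseteq G_1\cup G_2$. Call a station \emph{good} if each of its cells has at least $\mu$ points and, for any two of its cells that are adjacent in $\Lambda_R$, the graph induced by $G_1$ on their seats is connected and contains a perfect matching between the two cells. Stations are good independently. Each fails to be good with probability
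\[
O(N)\big(e^{-\Omega(\mu)}+\mu e^{-\Omega(p\mu)}\big)\le n^{-c},
\]
for some constant $c>0$.

\begin{claim}\label{clm:station}
With probability $1-O(1/n)$, the subgraph of $G$ induced by the $N$ seats of any good station has acquaintance time at most $(1+\eps)N/\lambda$.
\end{claim}

\begin{proof}
Condition on the points and on $G_1$. Order the seats of a good station cell by cell. The induced graph has maximum degree $O(\mu)\le D$, so by Theorem~\ref{thm:main} it suffices to check \loc1 and \loc2 for every $h$-block with $h\ge D$. Such a block consists of the seats in one or two $L\times L$ arrays of cells, with $L^2\ge h/(2\mu)$.

A local involution of the block splits into four parts, each supported on disjoint pairs of adjacent cells. Each pair of cells induces a connected graph on $2\mu$ seats, in which we can carry out the exchanges one at a time in $O(\mu^2)$ rounds. By Lemma~\ref{lem:route}, every permutation of the block can be routed in $O(\mu^2\sqrt h)\le D\sqrt h$ rounds. This is \loc1.

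For \loc2, put $t=\lceil h^{2/3}\rceil$. As $h\ge\mu^{31}$, we have $t\le L^{7/5}$. By Lemma~\ref{lem:rate}(ii), there is a strategy of length $t$ on $\Lambda_R(L)$ with score at least $(1-\eps)\rho_R(p)tL^2$. Follow it in each array, treating the agents on the seats of a cell as a team and exchanging teams along the perfect matchings of $G_1$.

Two agents from different teams $x$ and $y$ occupy at least $e(x,y)$ different edges of the geometric graph. They meet along an edge of $G_2$ with probability at least
\[
1-(1-(1-\eps)p)^{e(x,y)}\ge(1-\eps)\,p\,w_p(e(x,y)),
\]
by concavity in $p$. So the expected number of unordered pairs that meet along edges of $G_2$ is at least $(1-\eps)^2p\mu\rho_R(p)ht/2$. This number is a function of $O(h\mu)$ independent edges, each of which can change it by at most $t$. By the bounded differences inequality it is at least $\lambda ht/2$, except with probability $\exp(-\Omega(p^2\mu h))\le\exp(-\Omega(\ln^2n))$. There are $O(n)$ blocks in all, and the claim follows.
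\end{proof}

It remains to combine the good stations. Choose integers $C\ge2/c$ and $b$ with $4^b\ge C/\eps$, and divide each region into \emph{groups} of $2^b\times2^b$ stations. With probability $1-O(1/n)$, every group has at least $4^b-C$ good stations. From each group select that many, and number them. For each region and each $i\le4^b-C$, form a \emph{district} from the seats of the $i$th selected stations of all groups in the region.

We obtain a bounded number $Q\ge Q_0$ of districts. Each has $n'=N4^{k-d-b}=\Theta(n)$ seats, and $Qn'\ge(1-4\eps)n$. Order the seats of each district by repeated halving of its array of groups. Then the $N$-blocks are the stations, and for $S\ge N$ each $S$-block has Euclidean diameter $O(\sqrt S\,r)$.

Assume now that $G$ is connected. By Lemma~\ref{lem:sparse}, permutations that preserve all $S$-blocks can be routed, in all districts at once, in $O(s^3\sqrt S)\le D\sqrt S$ rounds. So we can follow Lemma~\ref{lem:planes}, with $g=1$ and $N'=n'$, in all districts simultaneously. In each configuration we acquaint the agents of every station, using Claim~\ref{clm:station}, and route them back. This acquaints the agents within every district in
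\[
(1+o(1))\frac{n'}N\Big(\frac{(1+\eps)N}\lambda+D\sqrt N\Big)+O(DN^{-1/3}n')=(1+\eps+o(1))\frac{n'}\lambda
\]
rounds. Lemma~\ref{lem:sparse} also gives $\rt(G)=O(s^3/r)=n^{1/2+o(1)}=o(n/\lambda)$. By Lemma~\ref{lem:top} and~\eqref{eq:mu},
\[
\AC(G)\le(1+O(\eps))\frac n\lambda\le\frac{1+O(\eps)}{\rho(p)\,p\,r^2}.
\]
Since $\eps$ was arbitrary, the proofs of Theorems~\ref{thm:gnr} and~\ref{thm:gnrp} are complete. \qed

\section{Conclusion and further work}

We have shown that the acquaintance time of a random geometric graph is, to first order, the number of agents divided by the best local rate of acquaintance. The requirement that every single pair must meet costs nothing asymptotically. What remains is a question about a bounded number of rounds, which we have not been able to answer exactly.

\begin{problem}
Determine the values of $\rho(1)$ and $\rho_1(1)$. Is straight-line motion optimal, or can one do better with velocities that depend on the position?
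\end{problem}

For percolated graphs our result covers only the range $nr^2\le n^{1/\ln\ln n}$. This restriction comes from the $O(\log^*D)$ applications of Lemma~\ref{lem:step}(i). Some restriction is necessary, since by~\cite{MP} a factor $\ln n$ is present when $p<1-\eps$ and $pnr^2\ge n^{1/2+\eps}$.

\begin{problem}
Does the formula of Theorem~\ref{thm:gnrp} hold whenever $nr^2\le n^{c}$, for some absolute constant $c>0$? What is the leading constant for denser percolated graphs?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ACG} N.~Alon, F.~R.~K.~Chung and R.~L.~Graham, Routing permutations on graphs via matchings, \emph{SIAM J. Discrete Math.} \textbf{7} (1994), 513--530.

\bibitem{AS} O.~Angel and I.~Shinkar, A tight upper bound on acquaintance time of graphs, \emph{Graphs Combin.} \textbf{32} (2016); arXiv:1307.6029.

\bibitem{bst} I.~Benjamini, I.~Shinkar and G.~Tsur, Acquaintance time of a graph, \emph{SIAM J. Discrete Math.} \textbf{28} (2014); arXiv:1302.2787.

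\bibitem{DP} A.~Dudek and P.~Pra\l{}at, Acquaintance time of random graphs near connectivity threshold, \emph{SIAM J. Discrete Math.} \textbf{30} (2016); arXiv:1405.3252.

\bibitem{JLR} S.~Janson, T.~\L{}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, New York, 2000.

\bibitem{KKOT} J.~Kim, D.~K\"uhn, D.~Osthus and M.~Tyomkyn, A blow-up lemma for approximate decompositions, \emph{Trans. Amer. Math. Soc.} \textbf{371} (2019); arXiv:1604.07282.

\bibitem{KMP} W.~B.~Kinnersley, D.~Mitsche and P.~Pra\l{}at, A note on the acquaintance time of random graphs, \emph{Electron. J. Combin.} \textbf{20}(3) (2013), P52.

\bibitem{MP} T.~M\"uller and P.~Pra\l{}at, The acquaintance time of (percolated) random geometric graphs, \emph{European J. Combin.} \textbf{48} (2015); arXiv:1312.7170.

\bibitem{P97} M.~D.~Penrose, The longest edge of the random minimal spanning tree, \emph{Ann. Appl. Probab.} \textbf{7} (1997), 340--361.

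\bibitem{P16} M.~D.~Penrose, Connectivity of soft random geometric graphs, \emph{Ann. Appl. Probab.} \textbf{26} (2016), 986--1028.

\bibitem{W} J.~Weidenfeller, L.~C.~Valor, J.~Gacon, C.~Tornow, L.~Bello, S.~Woerner and D.~J.~Egger, Scaling of the quantum approximate optimization algorithm on superconducting qubit based hardware, \emph{Quantum} \textbf{6} (2022), 870; arXiv:2202.03459.

\end{thebibliography}

\end{document}
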